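\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Damped waves on graphs with arbitrary edge lengths]{High-frequency abscissas of the damped wave equation on metric graphs with arbitrary edge lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limiting distribution of the real parts of the eigenvalues of the damped wave equation on a compact metric graph. For all edge lengths and coupling conditions it consists of finitely many atoms and a piecewise analytic density. For standard coupling and incommensurate lengths we show that, for almost every damping, only loops produce atoms. If the lengths are rationally independent, this holds as soon as the averages of the damping on the edges are not all equal. For commensurate lengths we find the number of high-frequency abscissas asymptotically. In particular, we prove a conjecture of Freitas and Lipovsk\'y.
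\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a damped string,
\begin{equation}\label{wave}
 \partial_{tt}w+2a(x)\partial_tw=\partial_{xx}w+b(x)w,
\end{equation}
approach a single vertical line at high frequencies. Its abscissa is minus the average of $a$ \cite{CZ,BF}. On a compact manifold the real parts may spread over an interval, and their distribution is understood only in part \cite{Sj}.

Metric graphs lie between these two cases. Freitas and Lipovsk\'y \cite[Theorem~6.4]{FL} proved that, on a graph with $N$ edges of equal length and with $C^1$ damping, the limiting distribution $\mu_\infty$ of the real parts consists of at most $2N$ atoms. For bipartite graphs with standard coupling their bound is $N$, and it is attained on certain trees. Subdividing edges extends this to commensurate lengths. From numerical experiments on a star with lengths $1,1,1+\varepsilon$, they conjectured that $\mu_\infty$ ceases to be atomic for irrational $\varepsilon$, and that the number $\alpha_c$ of high-frequency abscissas tends to infinity as $\varepsilon\to0$ through rational values \cite[Example~7.5]{FL}.

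The closest later result known to us is due to Rivi\`ere and Royer \cite{RR}. For the Laplacian on a star with a complex Robin condition at the centre, they found that the distribution of the eigenvalue shifts is atomic for commensurate lengths and absolutely continuous for rationally independent ones. Related questions were studied for resonances by Colin de Verdi\`ere and Truc \cite{CT}, and for gaps between real zeros of exponential polynomials by Alon and Vinzant \cite{AV}. These works do not treat damping along the edges.

Here we remove the restriction on the lengths. Theorem~\ref{thm-general} shows that, for any lengths, any coupling and bounded coefficients, $\mu_\infty$ is the sum of finitely many atoms and a piecewise analytic density. It bounds the number of atoms by a quantity which reduces to $2N$ for equilateral graphs.

For standard coupling we obtain more. Let the graph be connected, with at least three edges and no vertices of degree two, and let $\bar a_j$ be the average of the damping on the $j$-th edge.
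\begin{itemize}
\item If the lengths are incommensurate, then $\mu_\infty$ is absolutely continuous, apart from an explicit atom for each loop, for almost every $(\bar a_j)$. If they are rationally independent, this holds whenever the $\bar a_j$ are not all equal (Theorem~\ref{thm-atoms}).
\item If the lengths are proportional to coprime integers $m_j$ with sum $M$, and there are no loops, then
\[
 \alpha_c=M+O(1)\qquad\text{or}\qquad \alpha_c=\tfrac12M+O(1)
\]
for almost every $(\bar a_j)$. The second case occurs when the subdivided graph is bipartite. The same formulas hold, uniformly, whenever the $\bar a_j$ are not all equal, with error $O(M/\rho)$. Here $\rho$ is the length of the shortest integer relation among the $m_j$ (Theorem~\ref{thm-count}, which also allows loops).
\end{itemize}
Thus the upper bounds $2M$ and $M$ of \cite{FL} are asymptotically twice the true values. The conjecture as originally stated is proved in Example~\ref{ex-conj}. For rationally dependent lengths exceptional dampings do occur (Example~\ref{ex-sharp}), and we do not classify them.

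Several of our tools are classical. The formula for the density of zeros of an almost periodic function is that of Jessen and Tornehave \cite{JT}, and averaging over a torus was brought to quantum graphs by Barra and Gaspard \cite{BG}. The factorisation of the secular polynomial is due to Kurasov and Sarnak; see \cite{Ku}. The uniform estimate of $\alpha_c$ combines point counting with functional transcendence, in the manner of Pila and Zannier \cite{PZ}.

Sections~\ref{sec-model} and~\ref{sec-secular} describe the model and reduce it to an exponential polynomial. Section~\ref{sec-distribution} treats general coupling. Section~\ref{sec-standard} studies the secular polynomial for standard coupling, which is applied to incommensurate lengths in Section~\ref{sec-atoms} and to commensurate lengths in Section~\ref{sec-number}. Section~\ref{sec-examples} contains the examples.

\section{Description of the model}\label{sec-model}

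Let $\Gamma$ be a compact metric graph with edges $e_1,\dots,e_N$, lengths $l=(l_1,\dots,l_N)$ and total length $L$. Loops and multiple edges are allowed. On each edge we consider \eqref{wave} with real $a,b\in L^\infty(\Gamma)$, and we put $\bar a_j=l_j^{-1}\int_{e_j}a$. Let $\Psi,\Psi'\in\C^{2N}$ collect the values of a function at the ends of the edges and its derivatives there, taken into the edges. The coupling condition is
\begin{equation}\label{coupling}
 (U-I)\Psi+i(U+I)\Psi'=0,
\end{equation}
with $U$ unitary. \emph{Standard coupling} at a vertex means that the function is continuous there and that its derivatives sum to zero.

The operator $\mathcal A=-d^2/dx^2-b$ with condition \eqref{coupling} is self-adjoint and bounded below. We study the eigenvalues of
\[
 H=\begin{pmatrix}0&I\\-\mathcal A&-2a\end{pmatrix},
\]
acting on the product of the form domain of $\mathcal A$ with $L^2(\Gamma)$, and count them with algebraic multiplicity. They are the $\lambda$ for which
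\begin{equation}\label{ode}
 u''=(\lambda^2+2\lambda a-b)u
\end{equation}
has a nonzero solution satisfying \eqref{coupling}. If $\|u\|=1$, then $\lambda^2+2\lambda\langle au,u\rangle+\langle\mathcal Au,u\rangle=0$. Hence all eigenvalues lie in a vertical strip.

\begin{definition}
Following \cite{FL}, a real number $\sigma$ is a \emph{high-frequency abscissa} if there are eigenvalues $\lambda_n$ with $\Re\lambda_n\to\sigma$ and $|\Im\lambda_n|\to\infty$. The number of such $\sigma$ is denoted by $\alpha_c$. We let $\mu_R$ be the normalised counting measure of the real parts of the eigenvalues with $|\Im\lambda|<R$, and $\mu_\infty$ its weak limit as $R\to\infty$.
\end{definition}

Products and exponentials of vectors are taken componentwise, and $z^\alpha=\prod z_j^{\alpha_j}$ for an exponent $\alpha\in\Z^N$. For a scalar $w$ we write $w^m=(w^{m_1},\dots,w^{m_N})$. A \emph{coset} is a translate of a connected algebraic subgroup of $(\C^*)^N$.

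\section{The secular equation at high frequencies}\label{sec-secular}

Let $\Sigma$ be the matrix equal to $-I$ on $\ker(U+I)$ and to $I$ on its orthogonal complement. Let $J$ interchange the two ends of every edge, and let $Z$ be diagonal with entry $z_j$ at both ends of $e_j$. As in \cite{KS,FL}, we introduce
\[
 P(z)=\det(I-ZJ\Sigma),\qquad F(\lambda)=P(re^{-\lambda l}),\qquad r_j=e^{-l_j\bar a_j}.
\]
The matrix $J\Sigma$ is unitary. So $P(0)=1$, the coefficient of $z_1^2\cdots z_N^2$ has modulus one, and $P(z)\ne0$ if all $|z_j|<1$ or all $|z_j|>1$.

\begin{proposition}\label{prop-secular}
There is a function $G$, holomorphic for large $|\lambda|$, whose zeros there are the eigenvalues of $H$ with their multiplicities, and such that $G(\lambda)-F(\lambda)\to0$ as $|\Im\lambda|\to\infty$, uniformly for bounded $\Re\lambda$.
\end{proposition}

\begin{proof}
On $e_j=[0,l_j]$ put $\Phi(x)=\lambda x+\int_0^xa$ and
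\[
 v_\pm=\tfrac12(u\pm u'/\lambda)=e^{\pm\Phi}y_\pm .
\]
Then \eqref{ode} becomes
\[
 y'=\bigl(K+O(|\lambda|^{-1})\bigr)y,\qquad K=\begin{pmatrix}0&ae^{-2\Phi}\\-ae^{2\Phi}&0\end{pmatrix}.
\]
For bounded $\Re\lambda$ the matrix $K$ is bounded, so $y$ and $y'$ are $O(|y(0)|)$. By the Riemann--Lebesgue lemma, which is uniform on compact subsets of $L^1$, we have $\int_0^xK\to0$ uniformly. Integration by parts gives $y(l_j)=y(0)+o(|y(0)|)$.

Let $\alpha^{\rm in}$ and $\alpha^{\rm out}$ have the components $(v_+(0),v_-(l_j))$ and $(v_-(0),v_+(l_j))$ on $e_j$. Then $\Psi=\alpha^{\rm in}+\alpha^{\rm out}$ and $\Psi'=\lambda(\alpha^{\rm in}-\alpha^{\rm out})$. For large $|\lambda|$, condition \eqref{coupling} therefore reads $\alpha^{\rm out}=\Sigma(\lambda)\alpha^{\rm in}$, where
\[
 \Sigma(\lambda)=-\bigl[U-I-i\lambda(U+I)\bigr]^{-1}\bigl[U-I+i\lambda(U+I)\bigr]=\Sigma+O(|\lambda|^{-1}).
\]
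Let $c\in\C^{2N}$ collect the initial values $v_\pm(0)$, and let $z=re^{-\lambda l}$. We have shown that $\alpha^{\rm in}=(Z_0+o(1))c$ and $\alpha^{\rm out}=(JZ^{-1}Z_0+o(1))c$, where $Z_0$ has the blocks $\operatorname{diag}(1,z_j)$. The determinant of the resulting linear system for $c$ is $(-1)^N(z_1\cdots z_N)^{-1}P(z)+o(1)$. Multiplying it by $(-1)^Nz_1\cdots z_N$ gives $G$. The order of a zero of such a characteristic determinant is the algebraic multiplicity of the eigenvalue \cite{MM}.
\end{proof}

\section{Distribution of high-frequency abscissas}\label{sec-distribution}

Let $d$ be the dimension of the span of $l_1,\dots,l_N$ over $\mathbb Q$. We can write
\begin{equation}\label{basis}
 l_j=\sum_{k=1}^dn_{jk}\ell_k,\qquad n_{jk}\in\Z_{\ge0},
\end{equation}
with positive, rationally independent $\ell_k$. Indeed, in the smallest rational subspace containing $l$, choose a basis of positive integer vectors whose cone has $l$ in its interior, and take these as the columns of $n=(n_{jk})$. For $u\in\C^d$ and $\omega$ in the unit torus $\T^d$, put $(u^n)_j=\prod_ku_k^{n_{jk}}$ and
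\[
 \tilde P(u)=P(ru^n),\qquad F_\omega(\lambda)=\tilde P(\omega e^{-\lambda\ell}),\qquad
 \varphi(\sigma)=\int_{\T^d}\log|F_\omega(\sigma)|\,d\omega ,
\]
where $d\omega$ is the normalised Haar measure.

\begin{theorem}\label{thm-general}
For any lengths, any coupling \eqref{coupling} and any real bounded $a,b$, the following hold.
\begin{enumerate}
\item[i)] The measure $\mu_\infty$ exists and equals $\varphi''/(2L)$. In particular, it depends on $a$ and $b$ only through the $\bar a_j$. Its support is the set of high-frequency abscissas and lies in $[-\max\bar a_j,-\min\bar a_j]$.
\item[ii)] It is the sum of finitely many atoms and an absolutely continuous measure whose density is real analytic outside a finite set. The high-frequency abscissas form a finite union of points and closed intervals.
\item[iii)] There are at most $2\sum_{j,k}n_{jk}$ atoms. If $d=1$, then $\mu_\infty$ is purely atomic and its masses are multiples of $1/(2\sum_jn_{j1})$.
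\end{enumerate}
\end{theorem}

For a polynomial $q$ on $\C^d$ with $q(0)=1$, define
\[
 \nu_q(I)=\int_{\T^d}\#\{\lambda:\ q(\omega e^{-\lambda\ell})=0,\ \Re\lambda\in I,\ 0\le\Im\lambda<1\}\,d\omega ,
\]
with zeros counted with multiplicity. Clearly $\nu_{q_1q_2}=\nu_{q_1}+\nu_{q_2}$. If $q$ is irreducible, we call $x\in\R^d$ a \emph{centre} of $q$ when the zero set of $q$ in $(\C^*)^d$ is invariant under the reflection $u\mapsto e^{2x}/\bar u$.

\begin{lemma}\label{lem-centre}
Let $q$ be irreducible, with $q(0)=1$.
\begin{enumerate}
\item[a)] The difference of two centres is orthogonal to every exponent of $q$.
\item[b)] If $\nu_q$ has an atom at $\sigma$, then $-\sigma\ell$ is a centre of $q$.
\end{enumerate}
Consequently $\nu_q$ has at most one atom.
\end{lemma}

\begin{proof}
a) Composing the reflections for $x$ and $x'$, we see that $u\mapsto e^{2(x-x')}u$ preserves the zero set. As $q(0)=1$, this gives $q(e^{2(x-x')}u)=q(u)$.

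b) If $x=-\sigma\ell$ is not a centre, the zero set and its reflection meet in complex dimension at most $d-2$. The zeros of $q$ on the totally real torus $|u|=e^x$ lie in this intersection, so they form a set of real dimension at most $d-2$. Flowing along $e^{it\ell}$ adds at most one dimension. Hence only a null set of $\omega$ contributes to $\nu_q(\{\sigma\})$.

The last claim follows because $\ell\cdot\alpha>0$ for every nonzero exponent $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
i) Write $\nu=\nu_{\tilde P}$ and $\omega_t=e^{-it\ell}$, so that $F_\omega(\lambda+it)=F_{\omega\omega_t}(\lambda)$. No $F_\omega$ vanishes identically, and all zeros satisfy $-\max\bar a_j\le\Re\lambda\le-\min\bar a_j$. By invariance of Haar measure, the average over $\omega$ of the zero counting measures of the $F_\omega$ is $\nu\otimes dt$. This average is also $(2\pi)^{-1}\Delta\varphi(\Re\lambda)$. Hence $\nu=\varphi''/(2\pi)$. The function $\varphi$ tends to $0$ at $+\infty$ and is asymptotic to $-2\sum l_j(\sigma+\bar a_j)$ at $-\infty$. So $\nu$ has mass $L/\pi$.

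Take $\chi,\psi\in C_c(\R)$ with $\int\psi=1$, and set
\[
 g(\omega)=\sum_{F_\omega(\lambda)=0}\chi(\Re\lambda)\psi(\Im\lambda),\qquad
 g_H(t)=\sum_{\lambda\in\operatorname{spec}H}\chi(\Re\lambda)\psi(\Im\lambda-t).
\]
By Hurwitz's theorem $g$ is continuous. If $|t_k|\to\infty$ and $\omega_{t_k}\to\omega$, then $G(\cdot+it_k)\to F_\omega$ locally uniformly, by Proposition~\ref{prop-secular}. Compactness of $\T^d$ now gives $g_H(t)-g(\omega_t)\to0$ as $|t|\to\infty$. In particular, horizontal strips of height one contain a bounded number of eigenvalues. By Weyl's equidistribution theorem,
\[
 \frac1{2R}\sum_{|\Im\lambda|<R}\chi(\Re\lambda)=\frac1{2R}\int_{-R}^Rg_H\,dt+O(R^{-1})\longrightarrow\int_{\T^d}g\,d\omega=\int\chi\,d\nu .
\]
Thus $\mu_\infty=\pi\nu/L$, and every point of its support is a high-frequency abscissa. Conversely, if $\sigma$ is such an abscissa, the same compactness argument gives $F_\omega(\sigma)=0$ for some $\omega$. Then $F_{\omega'}$ has a zero near $\sigma$ for all $\omega'$ near $\omega$, so $\sigma\in\operatorname{supp}\nu$.

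ii) The number of zeros of $F_\omega$ with $\Re\lambda\le\sigma$ and $0\le\Im\lambda<1$ is bounded, and the level sets of this number in $(\sigma,\omega)$ are globally subanalytic. So $\nu((-\infty,\sigma])$ is a finite sum of volumes of fibres of globally subanalytic families. By the theorem of Comte, Lion and Rolin \cite{CLR}, such a volume is a polynomial in globally subanalytic functions of $\sigma$ and their logarithms. It is therefore analytic outside a finite set. On each complementary interval the density vanishes identically or has isolated zeros. This proves ii).

iii) The polynomial $\tilde P$ has degree $2\sum n_{jk}$. By Lemma~\ref{lem-centre}, each irreducible factor contributes at most one atom. If $d=1$, the factors are linear, and each contributes one atom of the same mass.
\end{proof}

\section{The secular polynomial for standard coupling}\label{sec-standard}

Until the end of Section~\ref{sec-number} we make the following assumption.
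\begin{quote}
(S) The graph is connected, has $N\ge3$ edges and has no vertex of degree two. The coupling is of Robin type (Dirichlet and Neumann included) at vertices of degree one, and standard elsewhere.
\end{quote}
A vertex of degree two with standard coupling can be removed by merging its edges. So only the interval, the circle, the figure eight and the lasso are left out.

At a vertex $v$ of degree $d_v\ge3$, the block $\Sigma_v$ of $\Sigma$ has off-diagonal entries $t_v=2/d_v$ and diagonal entries $s_v=t_v-1\ne0$. At a vertex of degree one it is a number $s_v=\pm1$. The vector with entries $1,-1$ at the two ends of a loop is an eigenvector of both $J$ and $\Sigma$, with eigenvalue $-1$. Splitting off these vectors gives
\[
 P(z)=Q(z)\prod_{e_j\text{ loop}}(1-z_j),\qquad Q(z)=\det(I-Z'S').
\]
Here $S'$ is real orthogonal and the diagonal matrix $Z'$ contains $z_j$ exactly $\gamma_j$ times, where $\gamma_j=1$ for loops and $\gamma_j=2$ otherwise. Consequently
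\begin{equation}\label{inversion}
 z^\gamma Q(1/z)=\pm Q(z).
\end{equation}

For a set $E$ of edges, let $Q_E$ be obtained from $Q$ by setting the other variables to zero. If $e_j$ joins distinct vertices $v,v'$, then
\begin{equation}\label{one}
 Q_{\{j\}}=1-s_vs_{v'}z_j^2 .
\end{equation}
Suppose that $e_i$ and $e_j$ have exactly one vertex $v$ in common. Put $(k_j,y_j)=(2,z_j)$ if $e_j$ is a loop, and $(k_j,y_j)=(1,s_{v'}z_j^2)$ if it joins $v$ to $v'\neq v$. Define $(k_i,y_i)$ likewise. Then
\begin{equation}\label{two}
 Q_{\{i,j\}}=\bigl(1-(k_it_v-1)y_i\bigr)\bigl(1-(k_jt_v-1)y_j\bigr)-k_ik_jt_v^2\,y_iy_j .
\end{equation}

A \emph{bundle} is a set of edges all joining the same two distinct vertices. If $\Gamma$ itself is a bundle, it is called a \emph{mandarin}. In that case
\[
 Q=Q^+Q^-,\qquad Q^\pm(z)=\det\bigl(I\mp\operatorname{diag}(z)\Sigma_v\bigr).
\]
The factorisation of $Q$ given by the next lemma is the theorem of Kurasov and Sarnak \cite{Ku}. We include a proof because we also need the polynomials $Q_E$.

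\begin{lemma}\label{lem-irred}
Every $Q_E$ is square-free. If $E$ is connected, has at least two edges and is not a bundle, then $Q_E$ is irreducible. For a mandarin, $Q^\pm_E$ is irreducible whenever $|E|\ge2$.
\end{lemma}

\begin{proof}
A repeated factor cannot involve a loop variable, since $\gamma_j=1$. It cannot involve any other $z_j$, since \eqref{one} has the full degree $\gamma_j=2$ and simple roots.

The polynomial \eqref{two} has degrees $\gamma_i,\gamma_j$ in $z_i,z_j$. It has the form $A+By_i$, with $A,B$ coprime polynomials in $z_j$, and the same is true with $i,j$ interchanged. So it is irreducible if one of the edges is a loop. Otherwise it is irreducible by Eisenstein's criterion at a simple root of $A=1-s_vy_j$.

It follows that, if $e_i,e_j\in E$ have exactly one common vertex, a single irreducible factor of $Q_E$ carries the full degree in both $z_i$ and $z_j$. The other factors involve neither variable. Under our hypothesis any two edges of $E$ are linked by a chain of such pairs, so $Q_E$ is irreducible. For $Q^\pm$ the same argument applies, using \eqref{two} with $k_j=1$ and $y_j=\pm z_j$.
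\end{proof}

Let $Q_i$ denote the irreducible factors of $Q$, that is, $Q$ itself or $Q^\pm$. They have real coefficients. Let $V_i$ be their zero sets in $(\C^*)^N$, let $V=\bigcup V_i$, and put
\[
 \cS=\Bigl\{c\in\{\pm1\}^N:\ \prod_{e_j\in C}c_j=1\text{ for every cycle $C$, loops included}\Bigr\}.
\]

\begin{lemma}\label{lem-geometry}\leavevmode
\begin{enumerate}
\item[a)] If $c\in\cS$, then $Q(cz)=Q(z)$. If $c\in(\C^*)^N$ and $cV_i=V_k$ for some $i,k$, then $c\in\cS$.
\item[b)] Each $V_i$ is invariant under $z\mapsto1/z$, and $0$ is the only centre of $Q_i$.
\item[c)] The normal vectors to any open piece of $\log V_i$ span $\C^N$.
\item[d)] There is an algebraic set $\cD\subset V$ of dimension at most $N-2$ which contains the singular points of $V$ and every coset of positive dimension contained in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Each monomial of the determinant comes from a collection of closed walks, which gives the first claim. For a mandarin, the second claim follows from the linear terms of $Q^\pm$. In the other cases $cV=V$ forces $c^\alpha=1$ for all exponents $\alpha$ of $Q$. By \eqref{one} and \eqref{two}, $Q$ contains the monomial $z_j^2$ if $e_j$ is not a loop. For a loop at $v$ it contains $z_j$ if $d_v\ne4$, and $z_jz_i^2$ if $d_v=4$, where $e_i$ is either of the two other edges at $v$. Finally, for a simple cycle $C$ that is not a loop, the monomial $\prod_{e_j\in C}z_j$ has coefficient $-2\prod_{v\in C}t_v\neq0$. Hence $c\in\cS$. We have also shown that the exponents of each $Q_i$ span $\R^N$.

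b) This follows from \eqref{inversion}, its analogue for $Q^\pm$, and Lemma~\ref{lem-centre}\,a).

c) If $\beta\cdot\mathbf n=0$ for all these normals $\mathbf n$, then $\sum\beta_jz_j\partial_jQ_i$ vanishes on $V_i$. So it is a constant multiple of $Q_i$. Having no constant term, it is zero. Thus $\beta$ is orthogonal to all exponents, and $\beta=0$.

d) Suppose that $zt^\beta\in V_i$ for all $t\in\C^*$, where $0\neq\beta\in\Z^N$. Grouping the monomials of $Q_i$ by the value of $\alpha\cdot\beta$, we find that a proper nonempty subsum of $Q_i$ vanishes at $z$. There are finitely many such subsums, and none is divisible by $Q_i$. Let $\cD$ consist of their zeros on $V_i$, for all $i$, and of the singular points of $V$.
\end{proof}

\section{Atoms for incommensurate lengths}\label{sec-atoms}

If all the $\bar a_j$ are equal, then $\mu_\infty$ is a single atom by Theorem~\ref{thm-general}. Otherwise we have the following result.

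\begin{theorem}\label{thm-atoms}
Assume {\rm(S)}. Then
\[
 \mu_\infty=\sum_{e_j\text{ loop}}\frac{l_j}{2L}\,\delta_{-\bar a_j}+f(\sigma)\,d\sigma ,
\]
with $f$ piecewise analytic and of mass at least $1/2$, in each of the following cases:
\begin{enumerate}
\item[i)] the lengths are rationally independent and the $\bar a_j$ are not all equal;
\item[ii)] the lengths are not all commensurate, and $(\bar a_j)$ lies outside a null subset of $\R^N$ determined by the graph and its lengths.
\end{enumerate}
\end{theorem}

\begin{proof}
The zeros of a loop factor $1-r_je^{-\lambda l_j}$ lie on $\Re\lambda=-\bar a_j$ and have spacing $2\pi/l_j$. They give the stated atoms. Put $x=\log r=-(l_j\bar a_j)_j$ and $q_x(u)=Q(e^xu^n)$. By Theorem~\ref{thm-general}, it remains to show that $\nu_{q_x}$ has no atoms.

i) Take $n=I$ and $\ell=l$. The only centre of $Q_i(e^xu)$ is $-x$. By Lemma~\ref{lem-centre}, an atom at $\sigma$ forces $\sigma l=x$, that is, $\bar a_j=-\sigma$ for all $j$.

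ii) Here $d\ge2$. Let $T=\{u^n:u\in(\C^*)^d\}$, a torus of dimension $d$. Suppose that $q_x$ has an irreducible factor whose exponents span only a line. Its zero set is a coset of dimension $d-1\geq1$, so $\dim(\cD\cap e^xT)\ge d-1$. As $\dim\cD\le N-2$, the fibres of $\cD\to(\C^*)^N/T$ can have this dimension only over a set of dimension at most $N-d-1$. This set is not Zariski dense, so such $x$ form a null set.

Fix any other $x$. By Lemma~\ref{lem-centre}\,a), the centres of the factors of $q_x$ lie in a finite union $\mathcal C$ of affine subspaces of $\R^d$ of codimension at least two. For $\eta\in\R^d$ we have $q_{x+n\eta}(u)=q_x(e^\eta u)$. So $\nu_{q_{x+n\eta}}$ can have an atom only if $\eta\in\mathcal C+\R\ell$, which is a null set. The set of $x$ for which $\nu_{q_x}$ has an atom is Borel, because $\nu_{q_x}$ is weakly continuous in $x$. Fubini's theorem completes the proof.
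\end{proof}

\section{Number of distinct high-frequency abscissas}\label{sec-number}

Now let $l=l_0m$, where $m_1,\dots,m_N$ are positive integers with greatest common divisor one. Put
\[
 M=\sum_jm_j,\qquad M_0=\sum_{e_j\text{ loop}}m_j,\qquad
 \rho(m)=\min\{|k|:\ 0\ne k\in\Z^N,\ k\cdot m=0\}.
\]
Let $\kappa=4$ if the graph obtained by dividing $\Gamma$ into $M$ edges of length $l_0$ is bipartite, and $\kappa=2$ otherwise.

\begin{theorem}\label{thm-count}
Assume {\rm(S)}. There is a constant $C$, depending only on the combinatorial graph, with the following properties for every $m$.
\begin{enumerate}
\item[i)] For every damping, $\alpha_c\le(2M-M_0)/\kappa+C$.
\item[ii)] For almost every $(\bar a_j)\in\R^N$, $\alpha_c\ge(2M-M_0)/\kappa$.
\item[iii)] Whenever the $\bar a_j$ are not all equal,
\[
 \Bigl|\alpha_c-\frac{2M-M_0}{\kappa}\Bigr|\le\frac{CM}{\rho(m)} .
\]
\end{enumerate}
\end{theorem}

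If commensurate length vectors converge to a rationally independent one, then $\rho(m)\to\infty$ and $M\to\infty$. So $\alpha_c\sim(2M-M_0)/\kappa$ along the sequence, uniformly over all dampings whose averages are not all equal.

With $w=e^{-l_0\lambda}$, the abscissas are the numbers $-\bar a_j$ for the loops and the numbers $-l_0^{-1}\log|w|$ for the roots $w$ of
\[
 p(w)=Q(rw^m),\qquad\deg p=2M-M_0 .
\]
We must therefore count the distinct moduli of these roots. The subdivided graph is bipartite exactly when $(-1)^m\in\cS$, and then $p$ is even. Let $\cG$ be the group of order $\kappa$ generated by complex conjugation and, in the bipartite case, by $w\mapsto-w$. It permutes the roots and preserves their moduli. Since the $m_j$ are coprime,
\begin{equation}\label{signs}
 h^m\in\cS\quad\Longrightarrow\quad h=1,\ \text{ or }\ h=-1\text{ and }\kappa=4 .
\end{equation}
We shall show that $\cG$ accounts for essentially all coincidences of moduli. The first lemma is used for ii), and the other three for iii).

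\begin{lemma}\label{lem-galois}
Regard $r_1,\dots,r_N$ as indeterminates. Let $w_1,\dots,w_4$ be roots of $p$ in an algebraic closure of $\C(r)$, not necessarily distinct, with $w_1w_3=w_2w_4$. Assume that $w_1,w_3$ are roots of the same irreducible factor of $p$, and likewise $w_2,w_4$. Then $w_1/w_2$ or $w_1/w_4$ is constant.
\end{lemma}

\begin{proof}
The map $(r,w)\mapsto(rw^m,w)$ is an automorphism of $(\C^*)^{N+1}$. So the irreducible factors of $Q_E(rw^m)$ as a polynomial in $w$ correspond to those of $Q_E$.

Call a quadruple as in the statement \emph{bad} if neither ratio is constant. A bad quadruple has at least three distinct members, since otherwise $w_1^2=w_2^2$. Consider the equivalence relation on the roots generated by membership in a common bad quadruple. The Galois group permutes its classes. It suffices to show that they have at most two elements.

Fix $j$, let $\Bbbk=\C(r_i:i\ne j)$, and expand the roots as Puiseux series in $r_j$ over $\bar\Bbbk$. Let $E$ be the set of all edges except $e_j$. By Lemma~\ref{lem-irred}, $p_0=Q_E(rw^m)$ has simple roots. They lift to roots of $p$ of order zero, which we call \emph{finite}. The other roots are \emph{large}. By \eqref{inversion}, their number $\deg p-\deg p_0$ equals
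\[
 N_j=\min\{\alpha\cdot m:\ \alpha\text{ an exponent of }Q,\ \alpha_j=\gamma_j\}.
\]
Thus $N_j=2m_j$ if $e_j$ is not a loop, and $N_j=m_j$ for a loop at a vertex of degree other than four. Suppose that $e_j$ is a loop at a vertex of degree four, whose other edges are $e_i,e_k$. The diagonal entry $2t_v-1$ of $S'$ vanishes, so a closed walk through the loop must leave and return along $e_i$ or $e_k$. With \eqref{two} this gives $N_j=m_j+2\min(m_i,m_k)$.

In both cases below the large roots have the same negative order. So a bad quadruple containing roots of both kinds can be relabelled so that $w_1,w_2$ are large and $w_3,w_4$ are finite. Put
\[
 h=w_1/w_2=w_4/w_3 .
\]
We show that $h$ is a root of unity, which is a contradiction. We use the following fact, obtained by taking norms: if two nonzero elements conjugate over a field have their ratio in that field, then the ratio is a root of unity.

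\emph{Case 1: $e_j$ is a loop or a bridge.} Then $p$ is linear in $\varpi=r_j$ or $\varpi=r_j^2$, respectively. The finite roots lie in $\bar\Bbbk[[\varpi]]$, and so $h\in\bar\Bbbk((\varpi))$. The large roots correspond to a side of the Newton polygon of width $N_j$ and height one, so they are conjugate over $\bar\Bbbk((\varpi))$. Hence $w_1/w_2$ is a root of unity.

\emph{Case 2: $e_j$ is neither a loop nor a bridge, and $\Gamma$ is not a mandarin.} Put $\tau=r_j^{1/m_j}$ and $w=\zeta/\tau$. By \eqref{inversion}, the equation for the roots is $Q(r^{-1}w^{-m})=0$. At $\tau=0$ it becomes $Q_{\{j\}}(\zeta^{-m_j})=0$, which has $2m_j$ simple constant solutions. By Hensel's lemma the large roots, and hence $h$, lie in $\Bbbk((\tau))$. The set $E$ is connected and is not a bundle. So $p_0$ is irreducible over $\Bbbk$, and the finite roots are conjugate over $\Bbbk((\tau))$. Hence $w_4/w_3$ is a root of unity.

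If $\Gamma$ is not a mandarin, we have shown that for every $j$ the large roots form a union of classes. As $p$ is irreducible, all classes have the same size. This size divides every $N_j$, hence every $2m_j$, and hence $2$.

Finally, let $\Gamma$ be a mandarin and write $p=p^+p^-$. The arguments of both cases apply to each factor. It has $m_j$ large roots, which lie in $\Bbbk((\tau))$ and are conjugate over $\bar\Bbbk((r_j))$. It has $M-m_j$ finite roots, which lie in $\bar\Bbbk((r_j))$ and are conjugate over $\Bbbk((\tau))$. Thus $h$ lies in both fields. It is a root of unity if all four roots belong to one factor. Otherwise, let $w_1,w_3$ belong to $p^+$. Multiplication by $h$ maps the large roots of $p^-$ onto those of $p^+$, and the finite roots of $p^+$ onto those of $p^-$. The products of all the roots of $p^+$ and of $p^-$ agree up to sign. Hence $h^{2m_j-M}=\pm1$, and $h$ is a root of unity unless $2m_j=M$. As $N\ge3$, there is at most one such $j$. All classes that contain roots of $p^+$ contain the same number of them. This number divides $M$ and all $m_j$ but at most one, so it equals $1$. The same holds for $p^-$, and again the classes have at most two elements.
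\end{proof}

For the uniform estimate we first discard some special roots.

\begin{lemma}\label{lem-bezout}
For every $r$, at most $CM/\rho(m)$ roots of $p$, counted with multiplicity, are multiple or satisfy $rw^m\in\cD$. Moreover, $M^{1/2}\le CM/\rho(m)$.
\end{lemma}

\begin{proof}
The lattice $\Z^N\cap m^\perp$ has covolume $|m|$. By Minkowski's second theorem it contains independent vectors $k_1,\dots,k_{N-1}$ with $\prod|k_i|\le CM$. Each has length at least $\rho(m)$. Since $N\ge3$, this proves the second claim.

For the roots in question, $rw^m$ lies in the union $Y$ of $\cD$ and the sets $\{Q_i=\sum_jm_jz_j\partial_jQ_i=0\}$. As in Lemma~\ref{lem-geometry}\,c), the two polynomials are coprime. So $Y$ has dimension at most $N-2$, and its degree is bounded independently of $m$. The hypersurfaces $z^{k_i}=r^{k_i}$ have degree $O(|k_i|)$. Their intersection is a disjoint union of finitely many cosets, one of which is the image of the injective map $w\mapsto rw^m$. Since $p\not\equiv0$, our roots give isolated points of the intersection of $Y$ with all these hypersurfaces.

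Intersect $Y$ with the hypersurfaces one at a time. An irreducible piece either lies in the next hypersurface and is unchanged, or loses one dimension while its degree is multiplied by $O(|k_i|)$. The latter happens at most $N-2$ times. Hence there are $O(\prod|k_i|/\min|k_i|)=O(M/\rho(m))$ isolated points. Finally, the multiplicity of a nonzero root is less than the number of monomials of $p$, which is bounded.
\end{proof}

Below, \emph{definable} refers to the structure $\R_{\rm an,exp}$, which is o-minimal and has analytic cell decomposition \cite{DM}. We use two theorems.
\begin{itemize}
\item Ax \cite{Ax}: if $f_1,\dots,f_k$, $k\geq1$, are analytic functions on an interval and no nontrivial rational combination of them is constant, then the field $\C(f_1,\dots,f_k,e^{f_1},\dots,e^{f_k})$ has transcendence degree at least $k+1$ over $\C$.
\item Pila and Wilkie \cite[Theorem~1.10]{PW}: given a definable family $(X_y)$ and $\epsilon>0$, there are a constant $c$ and a definable family $(W_y)$ such that $W_y$ is contained in the union of the connected semialgebraic subsets of $X_y$ of positive dimension, and $X_y\setminus W_y$ has at most $cT^\epsilon$ rational points of height at most $T$.
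\end{itemize}

Temporarily allow $m$ to be any positive real vector, and let $x_0\in\R^N\setminus\R m$. The linear map
\[
 B\theta=\frac1{2\pi}(m_N\theta_j-m_j\theta_N)_{j<N}
\]
has kernel $\R m$. Let $X_{m,x_0}\subset\R^{2N-2}$ be the set of all $(B\theta,B\theta')$, with $\theta,\theta'\in[0,2\pi)^N$, such that for some $s\in\R$ the points
\[
 z=e^{x_0+sm+i\theta},\qquad z'=e^{x_0+sm+i\theta'}
\]
lie in $V\setminus\cD$ and satisfy $z'\notin\cS z\cup\cS\bar z$. These sets form a definable family.

\begin{lemma}\label{lem-ax}
If the entries of $m$ are rationally independent, then $X_{m,x_0}$ contains no semialgebraic arc.
\end{lemma}

\begin{proof}
Suppose that it does. By definable choice, a subarc lifts to an analytic arc $(s,\theta,\theta')$. As $\cD$ contains the singular points, $z$ stays in one component $V_i$ and $z'$ in one component $V_k$. Write $x=x_0+sm$, which never vanishes. The functions $(B\theta,B\theta')$ are not all constant, and they generate a field of transcendence degree one.

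\emph{Step 1: $s$ is not constant.} Otherwise we may assume that $\theta$ is not constant. Let $K_1$ be the smallest rational subspace containing the differences of its values. If $m\notin K_1$, then $B$ is injective on $K_1$, so $\theta$ has transcendence degree at most one. By Ax's theorem, the arc $z$ is then Zariski dense in a coset of dimension $\dim K_1\geq1$. This coset lies in $V$, contradicting $z\notin\cD$.

If $m\in K_1$, then $K_1=\R^N$ and $\theta$ has transcendence degree at most two. By Ax's theorem, $z$ has transcendence degree at least $N-1$, so the arc is Zariski dense in $V_i$. It is fixed by the reflection $z\mapsto e^{2x}/\bar z$. Thus $x\ne0$ is a centre of $Q_i$, contradicting Lemma~\ref{lem-geometry}\,b).

\emph{Step 2: a dimension count.} Let $K\ne0$ be the smallest rational subspace of $\R^{2N}$ containing the differences of the values of $(\theta,\theta')$, and put
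\[
 \iota=\dim\bigl(K\cap(\R m\times\R m)\bigr).
\]
Then $(s,\theta,\theta')$ has transcendence degree at most $2+\iota$. The arc $(e^{i\theta},e^{i\theta'})$ lies in a coset $T$ of dimension $\dim K$. Let $Y$ be the Zariski closure of the arc
\[
 (\varrho,u,u')=(e^x,e^{i\theta},e^{i\theta'})
\]
in $\Omega=(\C^*)^N\times T$. It is irreducible. Apply Ax's theorem to $x_1,\dots,x_N$ together with $\dim K$ coordinates of $(i\theta,i\theta')$ that are independent on $K$. Taking real and imaginary parts shows that its hypothesis holds. We obtain
\begin{equation}\label{codim}
 \operatorname{codim}_\Omega Y\le1+\iota .
\end{equation}
Since $Q_i$ and $Q_k$ are real, on $Y$ we have
\begin{equation}\label{four}
 \varrho u\in V_i,\qquad\varrho/u\in V_i,\qquad\varrho u'\in V_k,\qquad\varrho/u'\in V_k .
\end{equation}

Suppose that $\iota=2$. Then $K=\R^{2N}$, and \eqref{codim} gives $\dim Y\ge3N-3$. By Ax's theorem applied to $x$ alone, $Y$ projects dominantly to the variable $\varrho$. If $\varrho^2\notin\cS$, then Lemma~\ref{lem-geometry}\,a),\,b) shows that \eqref{four} confines each of $u,u'$ to a set of dimension at most $N-2$. So $\dim Y\le3N-4$, a contradiction.

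Thus $\iota\le1$. Interchanging $z$ and $z'$ if necessary, we may assume that $\theta$ is not constant and that, if $\iota=1$, $K$ contains a vector whose first component is $m$. Let $\Omega_1\subset\Omega$ be defined by the first two conditions in \eqref{four}. Each defines an irreducible hypersurface. The two are different, since otherwise $u^2V_i=V_i$ for infinitely many $u$. So $\Omega_1$ has codimension two. By \eqref{codim}, $\iota=1$ and $Y$ is a component of $\Omega_1$. In particular, $K$ projects onto the first factor $\R^N$.

The subtorus corresponding to $K\cap(0\times\R^N)$ acts on $u'$ only. It preserves $\Omega_1$ and, being connected, also $Y$. Since $z'\notin\cD$, it is trivial. Hence $\theta'=A\theta+\text{const}$ for a rational matrix $A$, and $\dim Y=2N-2$.

\emph{Step 3: $A=\pm I$.} The map $Y\to V_i\times V_i$ given by $(\varrho u,\varrho/u)$ has finite fibres, so it is dominant. Near a generic point of $Y$, the variables $\xi=\log(\varrho u)$ and $\eta=\log(\varrho/u)$ therefore range independently over open pieces of $\log V_i$. Moreover,
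\[
 \log(\varrho u')=A_+\xi+A_-\eta+\text{const},\qquad A_\pm=\tfrac12(I\pm A),
\]
is a smooth point of $\log V_k$. Let $\mathbf n'$ be the normal there, and let $\mathbf n(\xi),\mathbf n(\eta)$ be the normals to $\log V_i$. Differentiation gives
\[
 A_+^{\sf T}\mathbf n'=\beta_+\mathbf n(\xi),\qquad A_-^{\sf T}\mathbf n'=\beta_-\mathbf n(\eta),
\]
with scalar holomorphic functions $\beta_\pm$ of $(\xi,\eta)$.

If neither $\beta_+$ nor $\beta_-$ vanishes identically, then both $A_\pm$ are invertible by Lemma~\ref{lem-geometry}\,c). The direction of $\mathbf n(\xi)$ is then determined by $\eta$, so it is constant. This contradicts the same lemma. If $\beta_-\equiv0$, adding the two identities gives $\mathbf n'=\beta_+\mathbf n(\xi)$. Then $A_-^{\sf T}\mathbf n(\xi)=0$ for all $\xi$, and $A_-=0$. Similarly, $\beta_+\equiv0$ gives $A_+=0$.

Thus $z'=cz$ or $z'=c\bar z$ along the arc, with $c$ constant. By the dominance above, the arcs $z$ and $\bar z$ are Zariski dense in $V_i$. So $cV_i=V_k$ and $c\in\cS$. This contradicts the definition of $X_{m,x_0}$.
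\end{proof}

We return to integer vectors $m$.

\begin{lemma}\label{lem-pairs}
There are constants $\rho_0$ and $C$, depending only on the combinatorial graph, with the following property. If $\rho(m)>\rho_0$ and the $\bar a_j$ are not all equal, then at most $CM^{1/2}$ pairs $(w,w')$ of roots of $p$ satisfy
\[
 |w|=|w'|,\qquad w'\notin\cG w,\qquad rw^m\notin\cD,\qquad r(w')^m\notin\cD .
\]
\end{lemma}

\begin{proof}
Apply the Pila--Wilkie theorem to $(X_{m,x_0})$ with $\epsilon=1/2$. The set of real vectors $m$ such that $W_{m,x_0}\ne\emptyset$ for some $x_0$ is definable. It is therefore a finite union of connected analytic manifolds. By Lemma~\ref{lem-ax}, it is covered by the countably many rational hyperplanes. By Baire's theorem and analytic continuation, each of the manifolds lies in one such hyperplane. Hence there is $\rho_0$ such that $W_{m,x_0}=\emptyset$ for all $x_0$ whenever $m$ is integral and $\rho(m)>\rho_0$.

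Take $x_0=\log r$. It is not in $\R m$, because the $\bar a_j$ are not all equal. Given a pair as in the statement, put $s=\log|w|$, and let $\theta\equiv m\arg w$ and $\theta'\equiv m\arg w'$ modulo $2\pi$. By \eqref{signs}, $(B\theta,B\theta')\in X_{m,x_0}$. This point has integer coordinates of size at most $M$. So there are $O(M^{1/2})$ such points.

It remains to bound the number of pairs giving the same point. If $B\theta$ is prescribed, then $\theta=\theta_0+tm$ with $\theta_0$ fixed, and $s+it$ is a zero of the entire function $\zeta\mapsto Q(e^{x_0+i\theta_0+\zeta m})$. This function tends to $1$ as $\Re\zeta\to-\infty$, so its zeros are discrete. The possible $(s,\theta)$, with $\theta\in[0,2\pi)^N$, thus form a discrete set belonging to a definable family. By o-minimality their number is uniformly bounded. Finally, $(s,\theta)$ determines $w$, and the same argument applies to $w'$.
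\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-count}]
i) The group $\cG$ acts freely on the roots, except on the real axis and, if $\kappa=4$, on the imaginary axis. By Descartes' rule of signs, the number of these exceptional roots is bounded in terms of the number of monomials of $Q$. So there are at most $\deg p/\kappa+C$ orbits. The loops add at most $N$ abscissas.

ii) By Lemma~\ref{lem-irred}, the roots are simple for positive $r$ outside a closed null set. On a small ball outside this set they are analytic functions of $r$. Suppose that two of these functions satisfy $|w_1|=|w_2|$ on a set of positive measure. The functions $w_3=\bar w_1$ and $w_4=\bar w_2$ are roots of the same factors as $w_1$ and $w_2$, respectively, and $w_1w_3=w_2w_4$ identically. By Lemma~\ref{lem-galois}, $w_1=hw_2$ or $w_1=h\bar w_2$ with $h$ constant.

For each root $w_i$, the points $rw_i(r)^m$ are Zariski dense in a component of $V$. So $h^m$ maps one component onto another, and $h^m\in\cS$. By \eqref{signs}, $w_1\in\cG w_2$. Hence, for almost every $r$, distinct $\cG$-orbits have distinct moduli. There are at least $\deg p/\kappa$ orbits.

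iii) The upper bound follows from i), since $M/\rho(m)$ is bounded below by Lemma~\ref{lem-bezout}. The lower bound is trivial if $\rho(m)\le\rho_0$. Otherwise, discard the roots described in Lemma~\ref{lem-bezout} and those occurring in a pair as in Lemma~\ref{lem-pairs}. There remain $\deg p-O(M/\rho(m))$ distinct roots, and at most $\kappa$ of them have any given modulus.
\end{proof}

\section{Examples}\label{sec-examples}

\begin{example}\label{ex-conj}\textbf{The star of Freitas and Lipovsk\'y}\\
Take three edges of lengths $1,1,1+\varepsilon$, with Dirichlet conditions at the free ends and standard coupling at the centre. Let $\bar a_1=\bar a_2=1$ and $\bar a_3\ne1$. In \cite[Example~7.5]{FL}, $\bar a_3-1$ is a fixed multiple of $\varepsilon$. As two of the edges are identical, we treat this graph directly. We have
\[
 3F=(1-u)(3+u-v-3uv),\qquad u=e^{-2(\lambda+1)},\quad v=e^{-2(1+\varepsilon)(\lambda+\bar a_3)} .
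\]

Let $\varepsilon$ be irrational. The second factor is irreducible in $(u,v)$, and its only centre is $0$. By Lemma~\ref{lem-centre}, it could have an atom only at an abscissa where $|u|=|v|=1$. This is impossible since $\bar a_3\ne1$. Hence
\[
 \mu_\infty=\frac1{3+\varepsilon}\,\delta_{-1}+f(\sigma)\,d\sigma ,\qquad\int f=\frac{2+\varepsilon}{3+\varepsilon}.
\]

Let $1+\varepsilon=k/n\neq1$ in lowest terms. The second factor is a real polynomial in $w=e^{-2\lambda/n}$, with four terms and degree $n+k$. At its roots $v=(3+u)/(1+3u)$. So $|u|=1$ if and only if $|v|=1$, and therefore neither holds. The identity
\[
 9+|u|^2+6\Re u=|v|^2\bigl(1+9|u|^2+6\Re u\bigr)
\]
then shows that $|w|$ determines $u$, and hence $w$, up to conjugation. There are at most six real roots. A multiple root also satisfies $nu-kv=3(n+k)uv$, which leads to a quadratic equation for $u$. So there are at most two multiple roots, each of multiplicity at most three. Including the abscissa $-1$, we obtain
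\[
 \Bigl|\alpha_c-\frac{n+k}2\Bigr|\le4 .
\]
Since $n\ge1/|\varepsilon|$, we have $\alpha_c\to\infty$ as $\varepsilon\to0$. This proves both parts of the conjecture.
\end{example}

\begin{example}\label{ex-sharp}\textbf{A star with two pairs of identical edges}\\
Take a star with four edges and Dirichlet conditions at the free ends. Let $l_1=l_2$, $l_3=l_4$ and $\bar a_1=\bar a_2\ne\bar a_3=\bar a_4$. Then $z_1=z_2$ and $z_3=z_4$, and
\[
 F=(1-z_1^2)(1-z_3^2)(1-z_1^2z_3^2).
\]
Whatever the ratio $l_1/l_3$, there are exactly three high-frequency abscissas:
\[
 -\bar a_1,\qquad-\bar a_3,\qquad-\frac{l_1\bar a_1+l_3\bar a_3}{l_1+l_3}.
\]
So in Theorems~\ref{thm-atoms}\,ii) and~\ref{thm-count}\,ii) it is not enough to assume that the averages are not all equal. The example also shows that the error in Theorem~\ref{thm-count}\,iii) can be of order $M$ when $\rho(m)$ stays bounded.
\end{example}

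\end{document}
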